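\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Light deflection around a charged black hole to all orders. Logarithmic Pad\'e approximants that converge up to the photon sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the weak-field series for the deflection of light in the Reissner-Nordstr\"om metric with approximants of the form $P_N(z)-A_N(z)\ln(1-z)$, where $z=b_c/b$ and $P_N$, $A_N$ are polynomials of degree at most $N$. They are fixed by $2N$ terms of the series and two elementary constants of the photon sphere. We prove that the error is at most $4/[\pi N^2\binom{2N}{N}]$ radians for every charge $|Q|\le M$ and every scattered ray, and that this rate is exact for $|Q|<M$. Uniform geometric convergence also holds for equatorial rays around any non-extremal Kerr-Newman black hole. In addition, we show that suitably normalized multivariate Pad\'e approximants increase to the exact angle for every scattered ray, whatever the charge.
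\end{abstract}

\maketitle

\section{Introduction}

According to General Relativity, a black hole can bend light through an arbitrarily large angle. A photon with a large impact parameter $b$ is deflected by $\Omega\approx4GM/bc^2$. As $b$ decreases to a critical value $b_c$, the photon makes more and more turns near the photon sphere before escaping, and $\Omega$ diverges logarithmically \cite{Darwin,Bozza}. The images of the black holes in M87 and in the center of our galaxy \cite{EHT} have given this second regime an observational interest.

For a charged black hole the angle is an elliptic integral, and its weak-field and strong-field expansions can be generated to any order \cite{Jia,SasakiSuzuki,Sasaki}. The problem considered here is how to recover the angle for all rays from finitely many terms of the weak-field series.

Mar\'in and Poveda \cite{MarinPoveda} calculated that series to second order in the Reissner-Nordstr\"om metric and formed multivariate Pad\'e approximants. Comparing with numerical data, they selected the average of two of them. The Schwarzschild and Kerr metrics have been treated similarly \cite{Schw,Kerr}. These works do not bound the error. In fact, any rational approximant has unbounded error as $b\to b_c$, because it cannot follow a logarithm.

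Barlow, Weinstein and Faber \cite{Barlow} matched polynomials and logarithms to both limits of the Kerr deflection angle and observed convergence numerically. We take the form of our approximants from them. Related ideas appear in Fourier analysis \cite{Driscoll} and in two-body scattering \cite{Damour}. Page \cite{Page} has given two-point Pad\'e approximants of fixed order for $e^{-\Omega}$ in the Schwarzschild case.

Another approach expands the exact integral around a solvable one \cite{Amore}. In this way Pantig and \"Ovg\"un \cite{Pantig} recently proved an error bound valid for all scattered rays. It applies to the Schwarzschild metric and decreases as $n^{-3/2}(2/3)^n$ with the number $n$ of terms.

In this paper we construct, from $n=2N$ weak-field coefficients, an elementary function $\Omega_N$ such that
\begin{equation}
\boxed{\;|\Omega-\Omega_N|\le\frac{4}{\pi N^2\binom{2N}{N}}\left(\frac{b_c}{b}\right)^{2N+1}\;}
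\label{main}
\end{equation}
for all $N\ge1$, all $b>b_c$ and all Reissner-Nordstr\"om black holes, including the extremal one. The bound decreases as $n^{-3/2}2^{-n}$ and its constant does not depend on the charge. We also find the exact asymptotic size of the largest error, equation (\ref{sharp}), and prove convergence of the multivariate approximants, equation (\ref{multi}). Finally, we extend the uniform convergence to rotating black holes, equation (\ref{KNbound}). This proves the convergence observed in Ref.~\onlinecite{Barlow} for all non-extremal spins.

\section{The Reissner-Nordstr\"om metric}

In units $G=c=4\pi\epsilon_0=1$, the interval is
\begin{equation}
ds^2=\frac{D^2}{r^2}dt^2-\frac{r^2}{D^2}dr^2-r^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right),
\qquad D(r)=\sqrt{(r-r_+)(r-r_-)},
\end{equation}
with horizons at $r_\pm=M\pm k$, where $k=\sqrt{M^2-Q^2}$. Unless stated otherwise we assume $|Q|<M$. The extremal case will follow by continuity.

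For complex $r$ we take the branch of $D$ that is analytic outside $[r_-,r_+]$ and behaves as $r$ at infinity. It maps the upper half-plane $\mathbb H$ into itself and is negative for $r<r_-$.

\section{Equation of motion and photon sphere}
\label{motion}

Let $U=1/r$ and $\lambda=1/b^2$, where $b$ is the ratio of the angular momentum of the photon to its energy. The orbit satisfies
\begin{equation}
\left(\frac{dU}{d\phi}\right)^2=\lambda-V(U),\qquad V(U)=U^2\left(1-2MU+Q^2U^2\right).
\end{equation}
If $r_0=1/U_0$ is the distance of closest approach (called $b$ in Ref.~\onlinecite{MarinPoveda}), then
\begin{equation}
\pi+\Omega=2\int_0^{U_0}\frac{dU}{\sqrt{\lambda-V(U)}}.
\label{angle}
\end{equation}
The only positive critical value of $V$ is $\lambda_c=1/b_c^2$. It is a non-degenerate maximum, reached at the photon sphere:
\begin{equation}
r_c=\frac{3M+\sqrt{9M^2-8Q^2}}{2},\qquad b_c=\frac{r_c^2}{D(r_c)}.
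\end{equation}
The scattered rays have $0<z<1$, where $z=b_c/b$.

Near $z=1$ the angle has the known form \cite{Bozza,Sasaki}
\begin{equation}
\Omega=-A(z)\ln(1-z)+B(z),\qquad \bar a\equiv A(1)=\left(2-\frac{3M}{r_c}\right)^{-1/2},
\label{log}
\end{equation}
with $A$ and $B$ analytic. We recall the reason, since it will be used again. Choose an analytic coordinate $\xi$ with $\lambda_c-V=\xi^2$, and let $\varepsilon=\lambda_c-\lambda$. Up to analytic terms, (\ref{angle}) equals
\[
2\int_{\sqrt\varepsilon}^{\xi_1}\frac{h(\xi,\varepsilon)\,d\xi}{\sqrt{\xi^2-\varepsilon}},
\]
with $h$ analytic and $\xi_1$ small and fixed. With $\xi=(\zeta+\varepsilon/\zeta)/2$ the integrand becomes $h\,d\zeta/\zeta$, where
\[
h=h_0(\varepsilon)+\sum_{j\ge1}h_j(\varepsilon)\left[\zeta^j+(\varepsilon/\zeta)^j\right].
\]
The primitives $[\zeta^j-(\varepsilon/\zeta)^j]/j$ vanish at the lower limit $\zeta=\sqrt\varepsilon$, and the upper limit is analytic in $\varepsilon$. The result is $-h_0(\varepsilon)\ln\varepsilon$ plus an analytic function, with $h_0(0)=[-V''(1/r_c)/2]^{-1/2}=\bar a$.

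\section{All-order solution for $\Omega(z)$}
\label{allorder}

Let $w=1/b$, and let $U(w)$ be the inverse of $w=\sqrt{V(U)}$, so that $U(w)=U_0$. As in Ref.~\onlinecite{Jia}, the substitution $\sqrt V=w\sin\psi$ gives
\begin{equation}
\pi+\Omega=2\int_0^{\pi/2}U'(w\sin\psi)\,d\psi.
\label{abel}
\end{equation}
By Lagrange's inversion formula, $U'(w)=\sum u_nw^n$, where $u_n$ is the coefficient of $U^n$ in $(1-2MU+Q^2U^2)^{-(n+1)/2}$. Therefore $\Omega=\sum_{n\ge1}\kappa_nz^n$, with
\begin{equation}
\kappa_n=\frac{\sqrt\pi}{b_c^n\,\Gamma(\frac n2+1)}\sum_{0\le j\le n/2}\frac{(-1)^j\,\Gamma(\frac{3n+1}{2}-j)}{j!\,(n-2j)!}(2M)^{n-2j}Q^{2j}.
\label{kappa}
\end{equation}
The first coefficients take their familiar values,
\begin{equation}
\kappa_1=\frac{4M}{b_c},\qquad \kappa_2=\frac{3\pi(5M^2-Q^2)}{4b_c^2},\qquad \kappa_3=\frac{128M^3-48MQ^2}{3b_c^3}.
\end{equation}

We need to continue the turning point to complex $b$. To include rotation later, let us consider
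\begin{equation}
Y_\alpha(r)=\frac{r^2}{\alpha+D(r)},\qquad y_\alpha=\inf\{Y_\alpha(r):\ r>r_+,\ \alpha+D(r)>0\},
\end{equation}
for real $\alpha$ with $\alpha^2\le r_+r_-$. For $\alpha=0$ we have $Y_0(r_0)=b$ and $y_0=b_c$. We claim that \emph{the inverse $r_\alpha(y)\sim y$ of $Y_\alpha$, defined for large $y$, extends analytically to all $y\notin[0,y_\alpha]$, with values outside $[0,r_+]$.}

To see this, define $\Lambda(r)=2\ln r-\ln(\alpha+D)$ on $\mathbb H$ with principal logarithms, and let $\mathcal S$ be the non-empty open set where $0<\operatorname{Im}\Lambda<\pi$. A point $r\in\mathcal S$ with $Y_\alpha(r)=y$ is a fixed point of $\zeta\mapsto\sqrt y\sqrt{\alpha+D(\zeta)}$. This map sends $\mathbb H$ into a proper subset of $\mathbb H$, so by Schwarz's lemma it has at most one fixed point. Thus $\Lambda$ is injective on $\mathcal S$.

The limiting values of $\operatorname{Im}\Lambda$ are at most $0$ on the positive axis and at least $\pi$ on the negative axis. Also, $|\operatorname{Re}\Lambda|\to\infty$ as $r\to0$ or $r\to\infty$. Hence $\Lambda(\mathcal S)$ is both open and closed in the strip $0<\operatorname{Im}\Lambda<\pi$, and fills it. This defines $r_\alpha$ on $\mathbb H$, and by reflection on the lower half-plane.

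For real $y>y_\alpha$, the function $r^2-y(\alpha+D)$ is convex for $r>r_+$ and is negative somewhere, so its largest zero is simple. For $r<0$, the concavity of $|D|$ and the inequality $|D(0)|\ge\alpha$ show that $(|D|-\alpha)/|r|$ does not increase with $|r|$. So $Y_\alpha$ maps the negative axis onto itself with non-zero derivative. The inverse is therefore analytic across both real half-lines, which proves the claim. (For $Q=\alpha=0$ this is related to a known property of the Fuss-Catalan generating functions \cite{LiuPego}.)

In particular, $U(w)$ is analytic outside $[w_c,\infty)$, where $w_c=1/b_c$, and the series for $\Omega$ converges for $|z|<1$.

\section{Towards a uniform solution for $\Omega(z)$}

We now express all the $\kappa_n$ through the single function $A$. From $V(U)=w^2$ we see that $U'\to0$ at infinity and that $U'=O(|w-w_c|^{-1/2})$ near $w_c$. Moreover, $U$ continues analytically across $(w_c,\infty)$ from each side, because $V$ has no critical value above $\lambda_c$. With $\eta(w)=\operatorname{Im}U(w+i0)$, Cauchy's formula gives
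\[
u_n=\frac1\pi\int_{w_c}^\infty\eta'(x)\,x^{-n-1}dx,\qquad n\ge1.
\]
Inserting this in (\ref{abel}) and using
\[
x^{-n-1}\int_0^{\pi/2}\sin^n\psi\,d\psi=\int_x^\infty\frac{w^{-n-1}\,dw}{\sqrt{w^2-x^2}},
\]
we obtain the dispersion relation
\begin{equation}
\kappa_n=\int_1^\infty\frac{\mathcal A(\lambda_cx^2)}{x^{n+1}}\,dx,\qquad
\mathcal A(\lambda)=\frac2\pi\int_{w_c}^{\sqrt\lambda}\frac{\eta'(w)\,dw}{\sqrt{\lambda-w^2}}.
\label{disp}
\end{equation}
All these integrals converge absolutely.

For $0<\lambda<\lambda_c$, let $U_0<U_1$ be the roots of $V=\lambda$ in $(0,1/r_+)$. The function $\omega(\lambda)=(U_1-U_0)/\sqrt{\lambda_c-\lambda}$ is analytic at $\lambda_c$. Beyond that point the two roots become complex conjugates, and $\omega=2\eta/\sqrt{\lambda-\lambda_c}$. So $\omega$ is analytic for all $\lambda>0$, and
\begin{equation}
\mathcal A(\lambda)=\frac1{2\pi}\int_0^1\frac{\omega(\lambda_s)+2(\lambda_s-\lambda_c)\,\omega'(\lambda_s)}{\sqrt{s(1-s)}}\,ds,\qquad\lambda_s=\lambda_c+s(\lambda-\lambda_c).
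\end{equation}
This expression is analytic for all $\lambda>0$. For $\lambda<\lambda_c$ it equals
\begin{equation}
\mathcal A(\lambda)=\frac1\pi\int_{U_0}^{U_1}\frac{dU}{\sqrt{V(U)-\lambda}},
\label{period}
\end{equation}
as one checks by taking $V$ as the variable on each side of its maximum. In particular $\mathcal A(\lambda_c)=\bar a$. Comparing the jumps across $z>1$ implied by (\ref{log}) and (\ref{disp}), we may write $A(x)=\mathcal A(\lambda_cx^2)$ for all $x\ge1$.

\section{The coefficient of the logarithm}

The aim of this section is a bound on every derivative of $A$, equation (\ref{DA}), that is independent of the charge.

For $Q\ne0$ and $0<\lambda<\lambda_c$, the quartic $V-\lambda$ has roots $U_-<0<U_0<U_1<U_2$. The numbers
\[
q_1=-Q^2(U_-U_2+U_0U_1),\quad q_2=-Q^2(U_-U_1+U_0U_2),\quad q_3=-Q^2(U_-U_0+U_1U_2)
\]
are the roots of its resolvent cubic
\begin{equation}
F(q)=q^3+q^2+4\lambda\left(Q^2q-k^2\right),
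\end{equation}
and $q_1$ is the only positive root. The substitution $t=Q^2(U_1-U_-)(U_2-U_1)(U-U_0)/(U_1-U)$ turns (\ref{period}) into
\begin{equation}
\mathcal A(\lambda)=\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,\sqrt{t+q_1-q_2}\,\sqrt{t+q_1-q_3}}.
\label{cubic}
\end{equation}
This extends to $Q=0$ by continuity, and to all $\lambda>0$ by analyticity.

Now let $\operatorname{Im}\lambda>0$. A root of $F$ satisfies $4\lambda=q^2(1+q)/(k^2-Q^2q)$. The right side is real for real $q$, and has negative imaginary part on the positive imaginary axis. The roots therefore cannot cross these lines. For small $\lambda$ they are $q_{1,2}\approx\pm2k\sqrt\lambda$ and $q_3\approx-1+4M^2\lambda$. Consequently $q_1$ stays in the first quadrant, $q_3$ in the second, and $q_2$ in the lower half-plane, so that
\[
\operatorname{Im}(q_1-q_2)>0,\qquad\operatorname{Re}(q_1-q_3)>0.
\]
Equation (\ref{cubic}) and reflection then continue $\mathcal A$ to all $\lambda\notin(-\infty,0]$.

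We may rotate the path in (\ref{cubic}) to $\arg t=\pi/4$. There $|t+q_1-q_j|\ge\cos(3\pi/8)\,(|t|+|q_1-q_j|)$ for $j=2,3$, which gives
\begin{equation}
|\mathcal A|\le3\,|(q_1-q_2)(q_1-q_3)|^{-1/4}.
\label{growth}
\end{equation}
So $\mathcal A$ decays as a power at infinity, and it is $O(|\lambda-\lambda_0|^{-1/8})$ near a value $\lambda_0$ at which $F$ has a double root.

On the cut, put $\lambda=-s+i0$ with $s>0$. Then $F$ has exactly one negative root $q_3=-p$, where
\[
4s=\frac{p^2(p-1)}{Q^2p+k^2},
\]
and $p$ increases from $1$ to $\infty$ with $s$. The other two roots have positive sum and product. They are complex conjugates for $s<s_*$, and real and distinct for $s>s_*$. Here $4s_*$ is the minimum of $q^2(1+q)/(Q^2q-k^2)$ over $q>k^2/Q^2$, and $s_*=\infty$ if $Q=0$. When they are real, $q_1$ is the smaller one, because that root has $dq/d\lambda>0$. Let us define
\begin{equation}
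T(s)=\frac1\pi\int_{-\infty}^{-p}\frac{dq}{\sqrt{-F}}
=\frac1\pi\int_0^\infty\frac{dt}{\sqrt t}\left[t^2+(3p-1)t+2p^2-p+\frac{k^2p(p-1)}{Q^2p+k^2}\right]^{-1/2}.
\end{equation}
The bracket increases with $p$. Thus $T$ decreases from $T(0)=1$ to zero, and $T=O(p^{-1/2})$.

Consider the integral of $dq/\sqrt F$ along the upper side of the real axis, with $\sqrt F>0$ just to the right of $-p$. The half-line $q<-p$ contributes $-i\pi T$. There are two cases.
\begin{itemize}
\item If $s<s_*$, the rest of the axis gives a real contribution. Pushing the path upwards wraps it around the horizontal ray from $q_1$ to $+\infty$, which gives $2\pi\mathcal A$. Hence $\operatorname{Im}\mathcal A=-T/2$.
\item If $s>s_*$, the integral vanishes, so $\int_{q_1}^{q_2}dq/\sqrt{-F}=\pi T$. Since $q_1-q_2$ reaches the negative axis from above, (\ref{cubic}) gives $\operatorname{Im}\mathcal A=-T$.
\end{itemize}
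By (\ref{growth}) we can apply Cauchy's formula:
\begin{equation}
\mathcal A(\lambda)=\frac1{2\pi}\int_0^\infty\frac{\sigma(s)\,ds}{s+\lambda},\qquad
\sigma(s)=\begin{cases}T(s),&s<s_*,\\2T(s),&s>s_*.\end{cases}
\end{equation}
Integrating by parts and setting $s=\lambda_cv^2$, we get
\begin{equation}
A(x)=-\frac1{2\pi}\int_{[0,\infty)}\ln(x^2+v^2)\,d\nu(v).
\label{Alog}
\end{equation}
The signed measure $d\nu=d\sigma$ includes a unit mass at $v=0$. Its total mass is zero, and its total variation is $2+2T(s_*)<4$. In terms of the operator
\[
\mathcal D_Ng(x)=\frac{(-x)^{N+1}}{N!}\,g^{(N+1)}(x),
\]
we conclude that
\begin{equation}
\mathcal D_NA(x)=\frac1\pi\int\operatorname{Re}\left(\frac{x}{x+iv}\right)^{N+1}d\nu(v),\qquad|\mathcal D_NA|\le\frac4\pi.
\label{DA}
\end{equation}

\section{Pad\'e approximants}

\subsection{Multivariate approximants}

We first treat the rational approximants of Ref.~\onlinecite{MarinPoveda}, in the variables $\epsilon_1=3M/r_0$ and $\epsilon_2=Q^2/r_0^2$. Here $Q$ is arbitrary. With $v=r_0/r$, equation (\ref{angle}) reads
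\begin{equation}
\pi+\Omega=2\int_0^1\frac{dv}{\sqrt{(1-v^2)(1-W)}},\qquad
W(v)=\frac{2\epsilon_1}{3}\,\frac{1+v+v^2}{1+v}-\epsilon_2(1+v^2).
\end{equation}
A scattered ray has $W<1$ on $[0,1]$. Let $\mu$ be the distribution of $W(\sin\psi)\sin^2\chi$, for $\psi$ and $\chi$ independent and uniform in $[0,\pi/2]$. It is supported on $[t_-,t_+]$, with $t_-=\min(0,\min W)$ and $t_+=\max(0,\max W)<1$. Integration over $\chi$ shows that
\begin{equation}
\pi+\Omega(\tau\epsilon_1,\tau\epsilon_2)=\pi\int\frac{d\mu(t)}{1-\tau t},\qquad0\le\tau\le1.
\label{markov}
\end{equation}

The homogeneous approximants used in Ref.~\onlinecite{MarinPoveda} are the Pad\'e approximants in $\tau$ of $C_0+\Omega$, evaluated at $\tau=1$, with $C_0$ subtracted afterwards. That work takes $C_0=\pi/2$. In view of (\ref{markov}) we take $C_0=\pi$, so that Markov's classical argument \cite{Baker} applies.

The $[N-1/N]$ approximant is then the $N$-point Gauss quadrature of (\ref{markov}). Let $f_N$ be the $N$th orthogonal polynomial of $\mu$, normalized by $f_N(1)=1$. The quadrature is exact for the polynomial $(1-f_N^2)/(1-t)$, so
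\[
\Omega-\Omega^{[N-1/N]}=\pi\int\frac{f_N^2\,d\mu}{1-t}=\pi\min_{\deg f\le N,\ f(1)=1}\int\frac{f^2\,d\mu}{1-t}.
\]
The second equality follows from orthogonality on writing $f=f_N+(1-t)g$ with $\deg g<N$. The approximants therefore increase with $N$. Taking for $f$ the normalized Chebyshev polynomial of $[t_-,t_+]$, we find
\begin{equation}
0<\Omega-\Omega^{[N-1/N]}\le4(\pi+\Omega)\left(\frac{\sqrt{1-t_-}-\sqrt{1-t_+}}{\sqrt{1-t_-}+\sqrt{1-t_+}}\right)^{2N}.
\label{multi}
\end{equation}
Thus they converge for every scattered ray. The convergence cannot be uniform near a photon sphere, where $t_+\to1$.

\subsection{Logarithmic approximants}

To obtain uniform convergence we define
\begin{equation}
\Omega_N(z)=P_N(z)-A_N(z)\ln(1-z),\qquad A_N(z)=\sum_{j=0}^Nc_jz^j,
\label{def}
\end{equation}
with $\deg P_N\le N$, by the conditions
\begin{equation}
A_N(1)=\bar a,\qquad\Omega-\Omega_N=O(z^{2N+1}).
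\end{equation}
For $n>N$, the coefficient of $z^n$ in $\Omega_N$ is
\begin{equation}
\int_1^\infty\frac{A_N(x)}{x^{n+1}}\,dx=\sum_{j=0}^N\frac{c_j}{n-j}=\frac{S(n)}{n(n-1)\cdots(n-N)},
\label{coef}
\end{equation}
where $S(n)=\bar a\,n^N+\cdots$ is a polynomial. The matching conditions determine $S$ uniquely by interpolation, and hence the $c_j$:
\begin{equation}
S(m)=\frac{m!\,\kappa_m}{(m-N-1)!}\quad(N<m\le2N),\qquad c_j=\frac{(-1)^{N-j}S(j)}{j!\,(N-j)!}.
\end{equation}
Finally, $P_N$ is the Taylor polynomial of degree $N$ of $\Omega+A_N\ln(1-z)$.

Let us estimate the error. For a smooth function $g=O(\sqrt x)$ on $[1,\infty)$, put
\[
E_n[g]=\int_1^\infty\frac{g(x)-g_N(x)}{x^{n+1}}\,dx,\qquad n>N,
\]
where $g_N$ is the polynomial of degree at most $N$ fixed by $g_N(1)=g(1)$ and $E_m[g]=0$ for $N<m\le2N$. By (\ref{disp}) and (\ref{coef}),
\begin{equation}
\Omega-\Omega_N=\sum_{n>2N}E_n[A]\,z^n.
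\label{err}
\end{equation}

The key property is that \emph{$\mathcal D_Ng>0$ on $[1,\infty)$ implies $E_n[g]<0$ for every $n>2N$.} Indeed, $g-g_N$ is orthogonal to $x^{-N-2}f(1/x)$ for every polynomial $f$ of degree less than $N$. It therefore has at least $N$ distinct zeros $x_1,\dots,x_N$ in $(1,\infty)$. By the remainder formula for interpolation,
\[
g(x)-g_N(x)=\frac{g^{(N+1)}(\xi)}{(N+1)!}\,(x-1)\prod_{i=1}^N(x-x_i)
\]
for some $\xi\ge1$. This has the sign of $(-1)^{N+1}\prod(x-x_i)$. Now let $f$ interpolate $t^{n-N-1}$ at the points $1/x_i$. Since $n-N-1\ge N$, the same formula shows that $x^{N+1-n}-f(1/x)$ has the sign of $(-1)^N\prod(x-x_i)$. Hence
\[
E_n[g]=\int_1^\infty(g-g_N)\left[x^{N+1-n}-f(1/x)\right]\frac{dx}{x^{N+2}}<0.
\]
Applying this to $(1+\varepsilon)h\pm g$ and letting $\varepsilon\to0$, we obtain a comparison rule:
\begin{equation}
\mathcal D_Nh>0\ \text{ and }\ |\mathcal D_Ng|\le\mathcal D_Nh\quad\Longrightarrow\quad|E_n[g]|\le|E_n[h]|.
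\label{compare}
\end{equation}

We choose $h=-\ln x$, for which $\mathcal D_Nh=1$. Then $E_n[h]$ is a rational function of $n$ with denominator $n^2(n-1)\cdots(n-N)$. It is $O(n^{-2})$ at infinity, vanishes at $n=N+1,\dots,2N$, and behaves as $-1/n^2$ at $n=0$. These properties give
\begin{equation}
E_n[-\ln x]=-\frac{\tau_n}{n^2\binom{2N}{N}},\qquad\tau_n=\prod_{j=1}^N\frac{n-N-j}{n-j}.
\label{Elog}
\end{equation}
For $n>2N$ we have $\tau_n>0$ and $\tau_{n+1}-\tau_n=N^2\tau_n/[n(n-2N)]$. Since $\tau_n\to1$,
\begin{equation}
\sum_{n>2N}\frac{\tau_n}{n^2}=\frac1{N^2}\sum_{n>2N}\left(1-\frac{2N}{n}\right)(\tau_{n+1}-\tau_n)<\frac1{N^2}.
\label{tele}
\end{equation}
By (\ref{DA}) and (\ref{compare}), $|E_n[A]|\le(4/\pi)|E_n[\ln x]|$. Equations (\ref{err}), (\ref{Elog}) and (\ref{tele}) now prove (\ref{main}) for $|Q|<M$. At fixed $z<1$ and $N$, both $\Omega$ and $\Omega_N$ are continuous in $Q$, so (\ref{main}) holds for $|Q|=M$ as well.

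If $Q=0$, the measure $\nu$ is a unit mass at the origin minus a probability measure on $v>0$, and $0<\mathcal D_NA\le2/\pi$. In that case $\Omega_N>\Omega$, and the constant $4$ in (\ref{main}) can be replaced by $2$.

\subsection{Exact rate of convergence}

We now show that, for large $N$, only the unit mass at $v=0$ in (\ref{Alog}) matters. Take $h=-\sqrt x/\gamma_N$, with $\gamma_N=\frac1{2\,N!}\prod_{j=1}^N(j-\frac12)$, so that $\mathcal D_Nh=\sqrt x$. The argument that gave (\ref{Elog}), now using the residue at $n=1/2$, yields
\[
|E_n[h]|=\frac{N!}{\prod_{j=1}^N(N+j-\frac12)}\;\frac{\tau_n}{n(n-\frac12)}\le4\,|E_n[\ln x]|.
\]
For $g_v=-\frac12\ln(x^2+v^2)$ with $v>0$ we have
\[
|\mathcal D_Ng_v|\le\left(1+v^2/x^2\right)^{-(N+1)/2}\le\min\left\{1,\;N^{-1/4}\sqrt{x/v}\right\}.
\]
So (\ref{compare}) gives $|E_n[g_v]|\le\min\{1,\,4N^{-1/4}v^{-1/2}\}\,|E_n[\ln x]|$. By dominated convergence in (\ref{Alog}),
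\[
E_n[A]=\left(\frac1\pi+o(1)\right)E_n[-\ln x]
\]
as $N\to\infty$, uniformly in $n>2N$.

Furthermore, $\tau_n\le e^{-N^2/n}$. The increments of $\tau_n$ with $n\ge N^{3/2}$ therefore add up to $1-o(1)$, and the sum (\ref{tele}) is $(1+o(1))/N^2$. For every $|Q|<M$ we arrive at
\begin{equation}
\sup_{b>b_c}|\Omega-\Omega_N|=\frac{1+o(1)}{\pi N^2\binom{2N}{N}}.
\label{sharp}
\end{equation}
Thus (\ref{main}) is asymptotically within a factor of four of the largest error.

\section{Rotating black holes}

Consider an equatorial ray in the Kerr-Newman metric with $a^2+Q^2<M^2$. We take $b>0$, with $a>0$ for prograde rays and $a<0$ for retrograde rays. The function $D$ is defined as before, with $r_\pm=M\pm\sqrt{M^2-a^2-Q^2}$. Writing $\ell=b-a$ and $K=r^2-a\ell$, the geodesic equations \cite{Carter} give
\begin{equation}
\pi+\Omega=2\int_{r_0}^\infty\frac{\ell+aK/D^2}{\sqrt{\mathcal R}}\,dr,\qquad\mathcal R=(K-\ell D)(K+\ell D).
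\label{KN}
\end{equation}
For $\ell>0$, the factor $K-\ell D=(a+D)(Y_a-\ell)$ is strictly convex for $r>r_+$ and has slope $-\infty$ at $r_+$. So $b_c=a+y_a$, and the critical ray has a non-degenerate double turning point $r_c>r_+$. The argument of Section~\ref{motion}, with $\xi^2=Y_a-y_a$, gives the form (\ref{log}), now with $\bar a=\ell(1+a/D)\sqrt{2/\mathcal R''}$ evaluated on the circular orbit.

We define $\Omega_N$ as in (\ref{def}). We shall prove that there are constants $C$ and $\vartheta<1$, depending only on $a/M$ and $Q/M$, such that
\begin{equation}
\sup_{b>b_c}|\Omega-\Omega_N|\le C\,\vartheta^N.
\label{KNbound}
\end{equation}

First we locate the singularities of $\Omega$. In (\ref{KN}) put $\ell D/K=s=\sin\psi$. For $0<s<1$ the convex function $K-\ell D/s$ has exactly one zero beyond $r_0$, namely $r=r_{as}(y)$ with $y=\ell/s$, in the notation of Section~\ref{allorder}. We get
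\begin{equation}
\pi+\Omega=2\int_0^{\pi/2}\frac{y\,(D+ay/\ell)}{2rD-y(r-M)}\,d\psi.
\end{equation}
The denominator equals $D\,(as+D)\,Y_{as}'(r)$, which does not vanish on the inverse branch. Moreover, $s\,y_{as}=\inf r^2/(a+D/s)\le y_a$. So the integrand is analytic for $\ell\notin[0,y_a]$, including infinity.

The integrand is also jointly continuous in $s$ and $\ell$. As $s\to0$ it tends to $1+a/\ell$. For $s>0$, continuity of $r_\alpha(y)$ in $\alpha$ is clear at large $y$, and extends to the whole cut plane by Vitali's theorem, since the roots of $(r^2-\alpha y)^2=y^2D^2$ are locally bounded.

It follows that $\Omega$ is analytic in $t=1/z$ outside $[a/b_c,1]$. For $a<0$, the inequality $D\le r-M$ gives $y_a\ge4(M+|a|)$ and hence $b_c>7|a|$. In all cases the cut lies within $[-1/7,1]$.

Fix $\delta\in(0,1)$ such that $A$ is analytic for $|z-1|\le2\delta$, and let $t_0=1/(1+\delta)$. Collapsing Cauchy's contour onto $[t_0,1]$, we have
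\begin{equation}
\kappa_n=\int_{t_0}^1A(1/t)\,t^{n-1}dt+\frac1{2\pi i}\int_\Gamma\Omega(1/t)\,t^{n-1}dt,
\label{loop}
\end{equation}
where $\Gamma$ is a loop around $[-1/7,t_0]$ that starts and ends at $t_0$. Let $R(t)=\max_\pm|2t-1\pm2\sqrt{t^2-t}|$. This continuous function equals $1$ on $[0,1]$ and is less than $3$ on $[-1/7,0]$. We can therefore take $\Gamma$ so thin that $|t|R(t)\le\vartheta_0<1$ on it.

The error $\Omega-\Omega_N$ depends linearly on $\bar a$ and on the $\kappa_n$ with $n>N$. Let us compute it for the data $\kappa_n=t^{n-1}$, $\bar a=0$, with $|t|<1$. The Jacobi polynomials $p_j(t)=\sqrt{2j+2}\,P_j^{(1,0)}(2t-1)$ are orthonormal on $[0,1]$ with weight $1-t$. The matching conditions are solved by
\[
u^NA_N(1/u)=t^N(1-u)\sum_{j<N}p_j(t)\,p_j(u),
\]
and the error is
\[
e_N(t,z)=z^{N+1}t^N\left[\frac1{1-tz}-\sum_{j<N}p_j(t)\int_0^1\frac{1-u}{1-uz}\,p_j(u)\,du\right].
\]
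The bound $|P_j^{(1,0)}|\le j+1$ on $[-1,1]$ \cite{Szego} and Bernstein's inequality for polynomials off an interval give $|p_j(t)|\le\sqrt2\,N^{3/2}R(t)^N$ for $j<N$. So, for all $0\le z<1$,
\begin{equation}
|e_N(t,z)|\le\frac{3N^4\,[\,|t|R(t)\,]^N}{1-|t|}.
\label{eN}
\end{equation}
The loop in (\ref{loop}) thus contributes $O(N^4\vartheta_0^N)$ to the error.

For the first integral in (\ref{loop}), take $N$ large and $J=\lfloor\delta N/2\rfloor$. Extend the density $A(x)$, where $x=1/t$, by zero for $x>1+\delta$. Then subtract from it, for all $x\ge1$, the Taylor polynomial of $A$ at $x=1$ of degree $J-1$. This does not change the error, because such polynomial densities are reproduced exactly.

The remaining density has $\bar a=0$. By Cauchy's estimates it is bounded by $C_1[(x-1)/\delta]^J$ for all $x\ge1$, with $C_1$ independent of $J$. By (\ref{eN}), its contribution is at most
\[
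\frac{3C_1N^4}{\delta^J}\int_0^1t^{N-J}(1-t)^{J-1}dt\le\frac{3C_1N^4}{\delta^J\binom NJ}\le3C_1N^4\left(\frac{J}{\delta N}\right)^J\le\frac{3C_1N^4}{2^J}.
\]
Both contributions decrease geometrically, which proves (\ref{KNbound}).

\section{Analysis and comparisons}

Using the series only through second order, we obtain
\begin{equation}
\Omega_1(z)=(\kappa_1+2\kappa_2-2\bar a)\,z-\left[2(\bar a-\kappa_2)+(2\kappa_2-\bar a)z\right]\ln(1-z).
\end{equation}
The constant $\bar b=B(1)$ of the strong deflection limit is not an input of the method. Letting $z\to1$ in (\ref{main}) shows that it is recovered from the weak-field series:
\begin{equation}
|\bar b-P_N(1)|\le\frac{4}{\pi N^2\binom{2N}{N}}.
\end{equation}
This provides a check in closed form. For the Schwarzschild metric,
\[
P_1(1)=\frac4{3\sqrt3}+\frac{5\pi}{18}-2\approx-0.3575,
\]
while Darwin's value \cite{Darwin} is $\bar b=\ln[216(7-4\sqrt3)]-\pi\approx-0.4002$. The difference, $0.043$, has the predicted sign. The unit mass in (\ref{Alog}) alone would give $(\pi^2/3-3)/2\pi\approx0.046$.

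The following table lists numbers of terms that suffice to guarantee a given accuracy for all scattered rays. The last row is obtained by evaluating (\ref{main}).
\begin{center}
\begin{tabular}{lcccc}
\hline
Tolerance (radians)&$10^{-3}$&$10^{-6}$&$10^{-10}$&$10^{-14}$\\
\hline
Moments in Ref.~\onlinecite{Pantig}, $Q=0$&11&25&45&66\\
Coefficients $2N$ in this paper, any $|Q|\le M$\quad&10&18&30&42\\
\hline
\end{tabular}
\end{center}
The terms are of different kinds. Each moment of Ref.~\onlinecite{Pantig} is an elementary function of $r_0$, whereas the $\kappa_n$ are constants and $\Omega_N$ is given directly in terms of $b$.

Finally, consider the approximants of Barlow, Weinstein and Faber \cite{Barlow} for non-extremal spin. They impose both $\bar a$ and $\bar b$. The one that matches the series through order $2N-1$ has the form (\ref{def}), and the one of order $2N$ allows one more degree in the coefficient of the logarithm. Each equals
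\[
\Omega_N(z)+\left[\bar b-P_N(1)\right]\frac{H(z)}{H(1)},
\]
where $H$ has the corresponding form, is bounded at $z=1$, and vanishes through the matched order. Partial fractions, as in (\ref{coef}), give the remaining Taylor coefficients of $H$ in the two cases:
\[
\frac{\prod_{m=N+1}^{2N-1}(n-m)}{\prod_{j=0}^N(n-j)}\qquad\text{and}\qquad\frac{(n-n_*)\prod_{m=N+2}^{2N}(n-m)}{\prod_{j=0}^{N+1}(n-j)}.
\]
In the second case, the coefficient of $z^{N+1}$ is the finite part of this fraction at $n=N+1$. It vanishes when
\[
\frac1{N+1-n_*}=\sum_{j=1}^{N-1}\frac1j+\sum_{j=1}^{N+1}\frac1j,
\]
so $n_*<N+1$. The remaining coefficients are therefore positive in both cases, and $0\le H(z)/H(1)\le1$ on $[0,1]$. The largest error of these approximants is thus at most twice that of $\Omega_N$. By (\ref{KNbound}), they converge uniformly and geometrically.

\section{Conclusions}

We have shown that the weak-field series for the deflection of light around a Reissner-Nordstr\"om black hole, together with the elementary constants $b_c$ and $\bar a$, determines the angle of every scattered ray with exponential accuracy. The approximants (\ref{def}) satisfy the bound (\ref{main}) for all $|Q|\le M$, however many turns the photon makes, and (\ref{sharp}) shows that their rate of convergence is exact. The rational multivariate approximants, normalized with $C_0=\pi$, give increasing lower bounds that converge for each ray.

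For equatorial rays around non-extremal rotating black holes we have also proved uniform geometric convergence, although without explicit constants. That proof uses only analyticity outside a cut and the logarithmic form of the singularity. It therefore applies to any other scattering problem in which these two properties can be established.

\end{document}
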